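\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[a4paper,twoside,centering]{geometry}

\title[Finite-dimensional algebras are $(m>2)$-CY-tilted: a short proof]
{A short proof that finite-dimensional algebras are
$(m>2)$-Calabi-Yau-tilted}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\fd}{fd}
\DeclareMathOperator{\hh}{H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Lten}{\otimes^{\mathbf{L}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
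\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{constr}[theorem]{Construction}

\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We give a short self-contained proof, valid over any field, of Ladkani's
theorem that every finite-dimensional algebra is $m$-Calabi-Yau-tilted for
every $m>2$. The required category is the singularity category of a
finite-dimensional dg-algebra, the trivial extension of an algebra of
Hochschild cochains of degree at most two.
\end{abstract}

\maketitle

\section{Introduction}

The cluster categories of Buan, Marsh, Reineke, Reiten and
Todorov~\cite{BMRRT06} are $2$-Calabi-Yau triangulated categories, and much of
their structure is reflected in the endomorphism algebras of their
cluster-tilting objects. This led to the study of
\emph{$m$-Calabi-Yau-tilted} algebras, the endomorphism algebras of
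$m$-cluster-tilting objects $T$ in $m$-Calabi-Yau categories $\cC$.
For $m=2$ the class is narrow, since by Keller and
Reiten~\cite{KellerReiten07} its members are Gorenstein of dimension at most
one. For $m>2$ there are similar restrictions when
$\Hom_{\cC}(T,\Sigma^{-i}T)$ vanishes for $0<i<m-1$,
see~\cite{KellerReiten08}. Ladkani~\cite{Ladkani} showed that without such a
hypothesis there are none: over an algebraically closed field, every
finite-dimensional algebra is $m$-Calabi-Yau-tilted for every $m>2$.

Ladkani's proof, the only one we know of, passes to a basic algebra, presents
it by a quiver with relations, and turns the presentation into a graded quiver
with superpotential. It then appeals to two substantial theorems. One is
Keller's theorem~\cite{Keller11} that Ginzburg dg-algebras are homologically
smooth and bimodule Calabi-Yau. The other is the theorem of
Amiot~\cite{Amiot09} and Guo~\cite{Guo11} on generalized cluster categories.

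In this note we give a proof which invokes neither theorem and uses no
quivers, relations, potentials or smoothness. It assumes only the basic
formalism of derived categories and Verdier quotients, and it works for every
finite-dimensional algebra $A$ over every field $K$. Put $S=A/\rad A$, write
$D$ for the $K$-dual, and let
\[
E=\bigoplus_{p=0}^{2}\Hom_K(A^{\otimes p}\otimes S,\,S),
\qquad
\Lambda=E\oplus\Sigma^{-m-1}DE .
\]
Here $E$ carries the Hochschild differential and the cup product, and
$\Lambda$ is its trivial extension. We prove in Theorem~\ref{t:main} that
\emph{for $m>2$ the category $\cD_{\fd}(\Lambda)/\per\Lambda$ is
$m$-Calabi-Yau, and $S$ is an $m$-cluster-tilting object in it with
endomorphism algebra $A$}.

The place of Keller's theorem is taken by the isomorphism
$D\Lambda\cong\Sigma^{m+1}\Lambda$, which is immediate for a trivial
extension. The Calabi-Yau and cluster-tilting properties then follow from a
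single operation, that of killing homology by projective $\Lambda$-modules.
The endomorphism algebra of $S$ is $A$ because $\Ext^1_A(A,S)=0$ and $\Lambda$
agrees with $E$ in degrees $0$ and $1$. A small variation makes
$\Hom_{\cC}(T,\Sigma^{-(m-2)}T)$ as large as we please
(Proposition~\ref{p:negative}), so the lower bounds on this space given
in~\cite{Ladkani} can be met as well.

Several ingredients have appeared before. The criterion we use,
Theorem~\ref{t:criterion}, is a Koszul dual form of the theorem of Amiot and
Guo. Its proof adapts their duality pairing and fundamental domain; see
Iyama and Yang~\cite[\S5]{IyamaYang18} for an axiomatic treatment, and
Tomonaga~\cite{Tomonaga} for the description of generalized cluster categories
as singularity categories of Koszul duals. Lemma~\ref{l:orth} and its proof
are due to Keller and Nicol\'as~\cite{KellerNicolas13}, and the dimension count
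in Lemma~\ref{l:trunc} appears in Fushimi~\cite[\S3.2]{Fushimi}. Trivial
extensions were used to construct cluster categories in~\cite{Keller05}
and~\cite{Amiot09}, and Han, Liu and Wang~\cite{HanLiuWang} relate them to
Calabi-Yau completions by Koszul duality. Stopping at degree two mirrors
Ladkani's idea of keeping only generators and relations. Our contribution is
the choice of $E$ and the computation in Lemma~\ref{l:end}, which allow the
whole argument to be carried out over a finite-dimensional dg-algebra.

\section{Recollections}

The results of this section are known in substance. We prove them in full in
the form in which they are needed.

\subsection{Notations}

Let $K$ be any field. We write $D=\Hom_K(-,K)$ and $\otimes=\otimes_K$.
Modules are left modules, differentials have degree $1$, and $fg$ means $g$
followed by $f$. The suspension functor is $\Sigma$, and $\add X$ consists of
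the direct summands of finite direct sums of copies of $X$.

\begin{defn}
Let $m\geq1$. A $K$-linear triangulated category $\cC$ is
\emph{$m$-Calabi-Yau} if its morphism spaces are finite-dimensional and
$\Hom_{\cC}(Y,\Sigma^mX)\cong D\Hom_{\cC}(X,Y)$ naturally in $X$ and $Y$.
An object $T$ of such a category is \emph{$m$-cluster-tilting} if
\[
\add T=\{X\in\cC : \Hom_{\cC}(X,\Sigma^iT)=0 \text{ for all } 0<i<m\}.
\]
An algebra isomorphic to $\End_{\cC}(T)$ for such $\cC$ and $T$ is
\emph{$m$-CY-tilted}.
\end{defn}

Let $\Lambda$ be a finite-dimensional dg-algebra and $\cD(\Lambda)$ its derived
category~\cite{Keller94}. The symbols $\Hom$ and $\End$ without subscript refer
to $\cD(\Lambda)$. The \emph{perfect} objects are those in the thick
subcategory $\per\Lambda$ generated by $\Lambda$. They lie in the subcategory
$\cD_{\fd}(\Lambda)$ of objects with finite-dimensional total homology, and
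the \emph{singularity category} of $\Lambda$ is the Verdier quotient
\[
\cC_\Lambda=\cD_{\fd}(\Lambda)/\per\Lambda .
\]
We write $\cD^{\geq a}$ and $\cD^{\leq a}$ for the subcategories of
$\cD_{\fd}(\Lambda)$ formed by the objects with homology concentrated in
degrees $\geq a$ and $\leq a$, respectively.

\subsection{Positive dg-algebras}
\label{ssec:positive}

\begin{defn}
A finite-dimensional dg-algebra $\Lambda$ is \emph{positive} if $\Lambda^i=0$
for $i<0$ and $\hh^0(\Lambda)$ is semisimple.
\end{defn}

Fix a positive $\Lambda$. Then $R=\hh^0(\Lambda)$ is the subalgebra of cocycles
of degree $0$. Let $X\in\cD^{\geq0}$ and let $V$ be a graded $R$-submodule of
$\hh^*(X)$ containing $\hh^0(X)$. As $R$ is semisimple, $V$ lifts $R$-linearly
to the cocycles of $X$, and we obtain a triangle
\begin{equation} \label{e:kill}
\Lambda\otimes_RV\to X\to X'\to\Sigma(\Lambda\otimes_RV).
\end{equation}
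Its first term is a finite direct sum of summands of the modules
$\Sigma^{-i}\Lambda$ with $V^i\neq0$, and
\[
\Hom(\Lambda\otimes_RV,Y)\cong\bigoplus_i\Hom_R(V^i,\hh^i(Y))
\]
for every $Y$. The first map in~\eqref{e:kill} is bijective on $\hh^0$, so
$X'\in\cD^{\geq0}$.

\begin{lemma} \label{l:orth}
If $X\in\cD^{\geq a}$ and $Y\in\cD^{\leq a-1}$, then $\Hom(X,Y)=0$.
\end{lemma}
\begin{proof}
We may assume that $a=0$. Iterating~\eqref{e:kill}, with $V$ the whole homology
each time, gives maps $X=X^{(0)}\to X^{(1)}\to\cdots$ in $\cD^{\geq0}$ which
vanish on homology. They define an endomorphism $u$ of $\bigoplus_jX^{(j)}$,
and $1-u$ is invertible in $\cD(\Lambda)$ because it induces the identity on
homology. At each step $\Hom(\Lambda\otimes_RV,Y)=0$, so any
$f_0\colon X\to Y$ extends successively to maps $f_j\colon X^{(j)}\to Y$.
The map $f=(f_j)_j$ satisfies $f(1-u)=0$. Hence $f=0$.
\end{proof}

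For the rest of Section~2, fix a finite-dimensional dg $\Lambda$-module $S$
such that
\begin{equation} \label{e:S}
\tag{$\ast$}
\text{$S$ is concentrated in degree $0$ and faithful over $R$, and }
\dim_K\End(S)<\infty .
\end{equation}
Since $R$ is semisimple, faithfulness means that $S$ contains every simple
$R$-module.

Let $X\in\cD^{\geq0}$ and take $V=\hh^0(X)$ in~\eqref{e:kill}. Then
$\Hom(\Sigma(\Lambda\otimes_RV),S)=0$, and $\Hom(\Sigma^{-1}X',S)=0$ by
Lemma~\ref{l:orth}. Thus there is an exact sequence
\begin{equation} \label{e:ses}
0\to\Hom(X',S)\to\Hom(X,S)\xrightarrow{\ \hh^0\ }\Hom_R(\hh^0(X),S)\to0,
\end{equation}
whose last term is non-zero unless $\hh^0(X)=0$.

\begin{lemma} \label{l:finite}
If $X\in\cD^{\geq0}$, then $\Hom(X,S)$ is finite-dimensional. If also
$X\in\cD^{\leq0}$, then $X\in\add S$.
\end{lemma}
\begin{proof}
Embed $\hh^0(X)$ in some $S^r$. By~\eqref{e:ses} the embedding lifts to a map
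$X\to S^r$, and in the triangle $Z\to X\to S^r\to\Sigma Z$ we have
$Z\in\cD^{\geq1}$. By Lemma~\ref{l:orth}, $\Hom(Z,S)=0$, so $\Hom(X,S)$ is a
quotient of $\End(S)^r$. If $X\in\cD^{\leq0}$, then the map $Z\to X$ vanishes
by the same lemma, so $X$ is a summand of $S^r$.
\end{proof}

\begin{lemma} \label{l:trunc}
For $X\in\cD^{\geq a}$ and $n\in\bZ$ there is a triangle
\[
P_nX\to X\to X_n\to\Sigma P_nX
\]
in which $X_n\in\cD^{\geq n}$ and $P_nX$ is an iterated extension of objects of
$\add\Sigma^{-i}\Lambda$ with $a\leq i<n$. These triangles are functorial in
$X\in\cD_{\fd}(\Lambda)$ and form a direct system in $n$.
\end{lemma}
\begin{proof}
For $n\leq a$ take $P_nX=0$. Suppose that $a=0$ and $n=1$. As long as
$\hh^0(X)\neq0$, replace $X$ by the object $X'$ of~\eqref{e:ses}. This lowers
the finite number $\dim_K\Hom(X,S)$, so we reach $\cD^{\geq1}$ after finitely
many steps. The octahedral axiom assembles the steps into the required
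triangle. Shifting and repeating gives the general case.

For $n\leq n'$ we have $\Hom(P_nX,Y_{n'})=0=\Hom(\Sigma P_nX,Y_{n'})$, because
$\Hom(\Sigma^{-i}\Lambda,-)=\hh^i$. Hence any map $X\to Y$ extends uniquely to
a map from the $n$-th triangle of $X$ to the $n'$-th triangle of $Y$. This
proves the last assertion.
\end{proof}

\subsection{Singularity categories of symmetric dg-algebras}

\begin{defn}
A finite-dimensional dg-algebra $\Lambda$ is \emph{$(m+1)$-symmetric} if
$D\Lambda\cong\Sigma^{m+1}\Lambda$ as dg-bimodules.
\end{defn}

Let $m\geq1$, assume that our positive dg-algebra $\Lambda$ is
$(m+1)$-symmetric, and write $\cC=\cC_\Lambda$. Then $\Lambda$ is concentrated
in degrees $0,\dots,m+1$. For a perfect $P$, put
$P^\vee=\RHom_\Lambda(P,\Lambda)$. The usual isomorphisms
$D\RHom_\Lambda(P,X)\cong D(P^\vee\Lten_\Lambda X)\cong
\RHom_\Lambda(X,DP^\vee)$ and $DP^\vee\cong D\Lambda\Lten_\Lambda P$ give
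\begin{equation} \label{e:nakayama}
D\Hom(P,X)\cong\Hom(X,\Sigma^{m+1}P),
\end{equation}
naturally in $P\in\per\Lambda$ and $X\in\cD(\Lambda)$.

\begin{lemma} \label{l:compare}
If $X\in\cD^{\leq b}$, $Y\in\cD^{\geq a}$ and $b-a<m$, then the canonical map
$\Hom(X,Y)\to\Hom_{\cC}(X,Y)$ is bijective.
\end{lemma}
\begin{proof}
By~\eqref{e:nakayama}, $\Hom(X,\Sigma^{-i}\Lambda)\cong D\hh^{i+m+1}(X)=0$ for
$i\geq a-1$. So there are no non-zero maps from $X$ to $P_nY$ or to
$\Sigma P_nY$, and $\Hom(X,Y)\to\Hom(X,Y_n)$ is bijective for every $n$.
Note also that if $P$ is perfect, then $\Hom(P,Y_n)=0$ for $n\gg0$, since this
holds for the shifts of $\Lambda$.

A map $X\to Y$ which vanishes in $\cC$ factors through a perfect object. Its
composite with $Y\to Y_n$ is therefore zero for $n\gg0$, so the map is zero.
Any morphism from $X$ to $Y$ in $\cC$ is a fraction
$X\to Z\xleftarrow{s}Y$, where $s$ lies in a triangle
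$P\to Y\xrightarrow{s}Z\to\Sigma P$ with $P$ perfect. For $n\gg0$ the map
$Y\to Y_n$ factors through $s$. The fraction can then be rewritten as
$X\to Y_n\leftarrow Y$, so it comes from $\Hom(X,Y)$.
\end{proof}

\begin{theorem} \label{t:criterion}
Let $m\geq1$, let $\Lambda$ be positive and $(m+1)$-symmetric, and let $S$
satisfy~\eqref{e:S}. Then $\cC=\cC_\Lambda$ is $m$-Calabi-Yau, the image $T$ of
$S$ in $\cC$ is $m$-cluster-tilting, and $\End_{\cC}(T)\cong\End(S)$.
\end{theorem}
\begin{proof}
Let $X,Y\in\cD_{\fd}(\Lambda)$. The maps $X\to X_p$ and $Y\to Y_n$ are
invertible in $\cC$. By Lemma~\ref{l:orth} and Lemma~\ref{l:compare},
respectively,
\[
\Hom(X,Y)\cong\Hom(P_pX,Y) \ \text{ for $p\gg0$},
\qquad
\Hom_{\cC}(X,Y)\cong\Hom(X,Y_n) \ \text{ for $n\gg0$}.
\]
The first isomorphism shows that the morphism spaces of $\cD_{\fd}(\Lambda)$
are finite-dimensional, and the second then shows that those of $\cC$ are.

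For $p\gg0$, the map $X_p\to\Sigma P_pX$ and~\eqref{e:nakayama} give a map
\begin{align*}
\Phi_{X,Y}\colon \Hom_{\cC}(Y,\Sigma^mX)\cong\Hom(Y,\Sigma^mX_p)
&\longrightarrow\Hom(Y,\Sigma^{m+1}P_pX)\\
&\ \cong\ D\Hom(P_pX,Y)\cong D\Hom(X,Y).
\end{align*}
By the last assertion of Lemma~\ref{l:trunc}, it is independent of $p$ and
natural in $X,Y\in\cD_{\fd}(\Lambda)$. It is bijective if $\Hom(Y,\Sigma^mX)$
and $\Hom(Y,\Sigma^{m+1}X)$ vanish. By Lemma~\ref{l:orth} they do vanish once
$Y$ is replaced by $Y_n$ with $n\gg0$. Thus $\Phi_{X,Y_n}$ yields
\[
\Hom_{\cC}(Y,\Sigma^mX)\cong\Hom_{\cC}(Y_n,\Sigma^mX)
\cong D\Hom(X,Y_n)\cong D\Hom_{\cC}(X,Y).
\]
By Lemma~\ref{l:trunc} and the naturality of $\Phi$, this isomorphism is
independent of $n$ and natural for the morphisms of $\cD_{\fd}(\Lambda)$. It is
then natural for their fractions too, so $\cC$ is $m$-Calabi-Yau.

By Lemma~\ref{l:compare}, $\Hom_{\cC}(T,\Sigma^iT)\cong\Hom(S,\Sigma^iS)$ for
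$i<m$. For $i=0$ this identifies the endomorphism algebras, and for $0<i<m$ the
space vanishes by Lemma~\ref{l:orth}.

Next we show that every object $X$ is isomorphic in $\cC$ to an object of
$\cD^{\geq1-m}\cap\cD^{\leq0}$. The duality $D$ between $\cD_{\fd}(\Lambda)$
and $\cD_{\fd}(\Lambda^{op})$ preserves perfect objects, as $\Lambda$ is
symmetric. Moreover, $\Lambda^{op}$ is positive and $DS$ satisfies~\eqref{e:S}.
Applying Lemma~\ref{l:trunc} to $DX$ with $n=0$ and dualizing, we may assume
that $X\in\cD^{\leq0}$. Now $\Sigma P_{1-m}X$ is built from summands of the
modules $\Sigma^j\Lambda$ with $j\geq m+1$, which lie in $\cD^{\leq0}$. Hence
$X_{1-m}\in\cD^{\geq1-m}\cap\cD^{\leq0}$.

Finally, let $X\in\cD^{\geq1-m}\cap\cD^{\leq0}$ satisfy
$\Hom_{\cC}(X,\Sigma^iT)=0$ for $0<i<m$. If the lowest non-zero homology of $X$
were in a degree $-i<0$, then $0<i<m$, and Lemma~\ref{l:compare}
and~\eqref{e:ses} would give
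$\Hom_{\cC}(X,\Sigma^iT)\cong\Hom(\Sigma^{-i}X,S)\neq0$. So $X\in\cD^{\geq0}$,
and $X\in\add S$ by Lemma~\ref{l:finite}.
\end{proof}

\section{The construction}

\subsection{Positive dg-algebras from Hochschild cochains}

Let $A$ be a finite-dimensional $K$-algebra and let $S$ be the semisimple
$A$-module $A/\rad A$.

\begin{constr} \label{con:E}
For a finite-dimensional $A$-module $N$, let $E(N)$ be the complex
\[
\Hom_K(N,S)\xrightarrow{\ d\ }\Hom_K(A\otimes N,S)
\xrightarrow{\ d\ }\Hom_K(A\otimes A\otimes N,S)
\]
in degrees $0,1,2$, where
\[
(df)(a,x)=af(x)-f(ax),\qquad (dg)(a,b,x)=ag(b,x)-g(ab,x)+g(a,bx).
\]
These are the first three terms of the standard complex computing
$\Ext^*_A(N,S)$. In particular,
\begin{equation} \label{e:H01}
\hh^0(E(N))=\Hom_A(N,S),\qquad \hh^1(E(N))=\Ext^1_A(N,S).
\end{equation}
Put $E=E(S)$. For $e\in E^p$ and $f\in E(N)^q$, define the cup product by
\[
(ef)(a_1,\dots,a_{p+q},x)=e\bigl(a_1,\dots,a_p,f(a_{p+1},\dots,a_{p+q},x)\bigr)
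\]
if $p+q\leq2$, and by $ef=0$ otherwise. It is associative and satisfies
$d(ef)=(de)f+(-1)^pe(df)$. Hence $E$ is a finite-dimensional dg-algebra with
$E^0=\End_K(S)$, and $N\mapsto E(N)$ is a contravariant functor to dg
$E$-modules.
\end{constr}

\begin{lemma} \label{l:end}
Let $\Lambda=E\oplus I$ be a finite-dimensional dg-algebra in which $E$ is a
sub-dg-algebra and $I$ is a dg-ideal concentrated in degrees $\geq2$. View $S$
as a dg $\Lambda$-module in degree $0$ through
$\Lambda\to\Lambda/\Lambda^{>0}=\End_K(S)$. Then $\Lambda$ is positive, $S$
satisfies~\eqref{e:S}, and $\End(S)\cong A$ as algebras.
\end{lemma}
\begin{proof}
The algebra $\hh^0(\Lambda)=\End_A(S)$ is semisimple and acts faithfully on
$S$, so only the last assertion needs proof.

Put $Q(N)=\Lambda\otimes_EE(N)$. As a graded $E$-module, $E(N)$ depends only on
the vector space $N$. So $E(-)$ takes short exact sequences to sequences which
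are split exact as graded $E$-modules, and $Q$ is exact. Since
$Q(N)=E(N)\oplus(I\otimes_EE(N))$ as complexes, $Q(N)$ has the same terms and
the same homology as $E(N)$ in degrees $\leq1$.

For $x\in N$, let $\ev_x\colon Q(N)\to S$ be the map of dg $\Lambda$-modules
given by $f\mapsto f(x)$ in degree $0$ and by zero in all other degrees. We
claim that the natural map
\begin{equation} \label{e:ev}
N\to\Hom(Q(N),S),\qquad x\mapsto\ev_x
\end{equation}
is bijective and that $\Hom(Q(N),\Sigma^iS)=0$ for $i\neq0$. For $N=S$ this is
clear, because $Q(S)=\Lambda$ and $\ev_x(1)=x$. The claim passes to direct
summands, so it holds for all simple modules. As $Q$ is exact, it passes to
extensions by the five lemma. Hence it holds for every $N$.

Now take $N=A$ and $q=\ev_1\colon Q(A)\to S$. By~\eqref{e:H01}, $q$ is
bijective on $\hh^0$ and $\hh^1(Q(A))=0$. So the cone $Z$ of $q$ lies in
$\cD^{\geq1}$, and $\Hom(Z,S)=0=\Hom(\Sigma^{-1}Z,S)$ by Lemma~\ref{l:orth}.
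Composition with $q$ is therefore a bijection $\End(S)\to\Hom(Q(A),S)$.
Together with~\eqref{e:ev}, it gives a linear bijection $A\to\End(S)$,
$a\mapsto\varphi_a$, characterized by $\varphi_aq=\ev_a$.

Right multiplication by $b\in A$ on $A$ induces an endomorphism $\rho_b$ of
$Q(A)$ with $\ev_a\rho_b=\ev_{ab}$. Therefore
\[
\varphi_a\varphi_bq=\varphi_a\ev_b=\varphi_aq\rho_b=\ev_a\rho_b=\ev_{ab},
\]
so $\varphi_a\varphi_b=\varphi_{ab}$.
\end{proof}

\subsection{Finite-dimensional algebras are $(m>2)$-CY-tilted}

\begin{constr} \label{con:triv}
For a finite-dimensional dg-algebra $F$, let
\[
\Lambda_m(F)=F\oplus\Sigma^{-m-1}DF
\]
be its trivial extension by the dg-bimodule $\Sigma^{-m-1}DF$, so that the
second summand is an ideal of square zero. Let $t\colon\Lambda_m(F)\to K$
evaluate the second component at $1\in F$. Then $t$ vanishes on boundaries, and
the form $(\lambda,\mu)\mapsto t(\lambda\mu)$ is non-degenerate and graded
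symmetric. It identifies $\Sigma^{m+1}\Lambda_m(F)$ with $D\Lambda_m(F)$, so
$\Lambda_m(F)$ is $(m+1)$-symmetric.
\end{constr}

\begin{theorem} \label{t:main}
Let $A$ be a finite-dimensional algebra over a field, let $m>2$, and let
$\Lambda=\Lambda_m(E)$. Then $\cC=\cC_\Lambda$ is an $m$-Calabi-Yau
triangulated category, and the image $T$ of $S$ in $\cC$ is an
$m$-cluster-tilting object with $\End_{\cC}(T)\cong A$. In particular, $A$ is
$m$-CY-tilted.
\end{theorem}
\begin{proof}
Since $E$ lies in degrees $0,1,2$, the ideal $\Sigma^{-m-1}DE$ lies in degrees
$m-1,m,m+1$, and $m-1\geq2$. Apply Lemma~\ref{l:end} and
Theorem~\ref{t:criterion}.
\end{proof}

\subsection{Negative extensions}

Theorem~\ref{t:main} does not depend on what follows. We imitate the device of
adding zero relations from~\cite[\S3.4]{Ladkani}.

\begin{prop} \label{p:negative}
Let $A$ be a finite-dimensional algebra over a field $K$, let $m>2$ and let
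$n\geq0$. There are an $m$-Calabi-Yau triangulated category $\cC$ and an
$m$-cluster-tilting object $T\in\cC$ with $\End_{\cC}(T)\cong A$ and
$\dim_K\Hom_{\cC}(T,\Sigma^{-(m-2)}T)\geq n$.
\end{prop}
\begin{proof}
Put $B=E/E^{>0}=\End_K(S)$. Let $F=E\oplus U$ be the trivial extension of $E$
by the dg-bimodule $U=\Sigma^{-2}B^{\oplus n}$, and let $\Lambda=\Lambda_m(F)$.
The ideal $U\oplus\Sigma^{-m-1}DF$ lies in degrees $\geq2$, so
Lemma~\ref{l:end} and Theorem~\ref{t:criterion} apply to $\cC=\cC_\Lambda$ and
the image $T$ of $S$. By Lemma~\ref{l:compare} it remains to find $n$ linearly
independent elements of $\Hom(S,\Sigma^{2-m}S)$.

The projection $F\to B$ and the restriction $DF\to DU$ define a surjection of
dg-algebras from $\Lambda$ to the trivial extension $B\oplus\Sigma^{-m-1}DU$.
The trace form identifies $DB$ with $B$, so this quotient is $B\otimes G$,
where $G$ has zero differential and a basis $1,z_1,\dots,z_n$ with $z_j$ of
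degree $m-1$ and $z_iz_j=0$. Each $z_j$ lifts to a cocycle of $\Lambda$,
because $U$ is a direct summand of the complex $F$. The exact sequence of dg
$\Lambda$-modules
\[
0\to\Sigma^{1-m}S^{\oplus n}\to S\otimes G\to S\to0
\]
has a connecting map with components
$\xi_1,\dots,\xi_n\in\Hom(S,\Sigma^{2-m}S)$.

For $c\in K^n$, the pushout along $c\colon S^{\oplus n}\to S$ is an extension
$X_c$ of $S$ by $\Sigma^{1-m}S$ with connecting map $\sum_jc_j\xi_j$. The class
of the lift of $z_j$ maps $\hh^0(X_c)=S$ to $\hh^{m-1}(X_c)=S$ by the scalar
$c_j$. If $\sum_jc_j\xi_j=0$, then $X_c\cong S\oplus\Sigma^{1-m}S$ in
$\cD(\Lambda)$. In that case $\hh^{>0}(\Lambda)$ annihilates $\hh^*(X_c)$, so
$c=0$.
\end{proof}

\begin{remark}
For the categories of~\cite[\S3.1 and \S3.3]{Ladkani}, the dimension of
$\Hom_{\cC}(T,\Sigma^{-(m-2)}T)$ is bounded below by the number of chosen
relations and by $\dim_K\Ext^2_A(S,S)$. Either bound is obtained here by taking
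$n$ to be that number. We do not claim that our categories are equivalent to
those of~\cite{Ladkani}.
\end{remark}

\subsection{An example}

\begin{example}
Let $A=K$ and $m>2$. Then $E$ is the complex
$K\xrightarrow{0}K\xrightarrow{1}K$, and $\Lambda_m(E)$ is quasi-isomorphic to
its subalgebra $K[x]/(x^2)$ with $x$ of degree $m+1$. The exact sequence
\[
0\to\Sigma^{-m-1}S\to K[x]/(x^2)\to S\to0
\]
gives $\Sigma^mT\cong T$. Hence
$\Hom_{\cC}(T,\Sigma^{-i}T)\cong\Hom_{\cC}(T,\Sigma^{m-i}T)=0$ for $0<i<m$.
Proposition~\ref{p:negative} with $n=1$ gives a second pair $(\cC,T)$ with the
same endomorphism algebra for which this vanishing fails. As
in~\cite[\S3.4]{Ladkani}, the algebra does not determine the pair.
\end{example}

\end{document}
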